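# Quantum Surface of Section Method: An Exact Unitary Poincaré Map of Finite Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decompose the resolvent of a smooth bound Hamiltonian as $G_0+Q(1-U)^{-1}P$, where $U(E)$ is a finite unitary matrix attached to a surface of section in phase space. For small $\hbar$ the formula is exact on an energy interval that does not shrink with $\hbar$, and it has no exceptional energies. The fixed vectors of $U(E)$ give all eigenstates, with the correct multiplicities. If almost every trajectory meets the section, the dimension of $U$ is the number of Planck cells in the section, up to an arbitrarily small relative error. To all orders in $\hbar$, $U$ is given by classical trajectories of bounded duration. Outside an arbitrarily small part of the section it has the form of Bogomolny's transfer operator. Its semiclassical expansion locates individual levels to any power of $\hbar$. Nothing is assumed about the type of the classical motion.

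## I. INTRODUCTION

A surface of section (SOS) replaces a Hamiltonian flow with $f$ freedoms by a symplectic map in $2f-2$ dimensions. A bound system has an SOS of finite volume. Its quantum Poincaré map should therefore be a unitary matrix with one row per Planck cell. It should give the exact spectrum, and its classical limit should be the Poincaré map.

The known constructions have some of these properties. Bogomolny's operator [4] is built from classical trajectories, but it is only approximately unitary, and its quantization condition is formal (see the review [9]). The scattering method [5,6] needs infinitely many evanescent modes to be exact. Prosen [1,2] decomposed $(E-\hat H)^{-1}$ exactly in terms of propagators to, from and between crossings of a configurational SOS. His map acts in an infinite-dimensional space and is not unitary. The correspondence with the spectrum excludes channel thresholds and poles of the auxiliary propagators, and the expansion in the number of crossings diverges in general [3]. The unitary version in [3] is again infinite-dimensional, and it is defined separately between consecutive thresholds.

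On the rigorous side, Sjöstrand and Zworski [7] constructed a quantum monodromy operator near one closed orbit. Nonnenmacher, Sjöstrand and Zworski [8] reduced the resonances of open systems to the zeros of $\det(1-M(z))$, where $M$ has rank of order $\hbar^{1-f}$ and quantizes the Poincaré map. This is the closest earlier theorem. It requires the boundaries of the pieces of the section to avoid the trapped set. That is impossible for a bound system, whose whole energy surface is trapped. Christiansen and Uribe [10] proved that the scattering matrix of a cylindrical end is microlocally a Fourier integral operator. Exact finite unitary maps also exist for Hermitian matrices [11], where they act on the directed edges of the associated graph.

Here we obtain all the desired properties for bound systems, which to our knowledge has not been done before. We place a finite-rank absorber on the section and correct it by a scalar function of the energy. The correction makes the absorption perfect over a whole energy interval and preserves exact unitarity. The absorber fades out smoothly at the edges of the section, so trajectories may hit these edges. Whatever passes an edge is absorbed a bounded time later.

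Several tools are borrowed. Grushin problems and local normal forms are used as in [7,8]. The algebra is that of the quantum renewal equation [14] and of ideal coupling in scattering theory [15]. Cayley transforms and spectral flow appear for boundary value problems in [12,13]. The use of small disjoint transversals goes back to [16].

Section II gives the definitions and the theorem. Section III solves a one-dimensional model. Section IV reduces the general case to that model, and Section V discusses sharpness and limitations.

## II. DECOMPOSITION OF THE RESOLVENT

Write $h=\hbar$ and $d=f-1\ge1$. The configuration space is $\mathbb R^f$ or a compact manifold, and $\mathcal H$ is its $L^2$ space.

- On $\mathbb R^f$, $\hat H$ is the Weyl quantization of a real symbol $H+hH_1+\cdots$ in a class $S(m)$. Here $m\ge1$ is an order function, and $|H|\ge m/C$ outside a compact set.
- On a compact manifold, $\hat H$ is a self-adjoint elliptic semiclassical differential operator with principal symbol $H$.

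The energy of interest is taken to be $0$. We assume that $dH\neq0$ on the nonempty compact surface $\Omega=\{H=0\}$. For small $h$ the spectrum near $0$ is discrete. Put $G(z)=(z-\hat H)^{-1}$.

We use the standard calculus of semiclassical pseudodifferential and Fourier integral operators (FIOs) [17]. The sign $\equiv$ means equality up to $O(h^\infty)$, uniformly in the energy. WF denotes the semiclassical wavefront set.

**Definition 1.** A *section* is a compact smooth hypersurface $\Gamma\subset\Omega$. It may have a boundary, be tangent to the flow, or be empty. Let $\Sigma$ be the set of its interior points where the flow is transversal. On hypersurfaces of $\Omega$, $|\cdot|$ denotes the volume given by $|\omega^d|/d!$, so $|\Gamma|=|\Sigma|$. Let $\mathrm{Per}$ be the union of the periodic orbits in $\Omega$ that miss $\Gamma$, and put
$$\nu=\int_{\mathrm{Per}}\frac{d\mu}{t_{\rm per}} .$$
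Here $t_{\rm per}$ is the primitive period. The Liouville measure $\mu$ is normalized as time times transversal volume.

Thus $\nu=0$ if almost every trajectory meets $\Gamma$, or if the periodic orbits have measure zero.

We need the following normal form ([7, Prop. 3.5], [17, Thm. 12.3]; see also [8, §4]). Near any point of a transversal in $\Omega$ there is a symplectic chart $\kappa(t,\tau,w)$, with $w=(x,\xi)\in\mathbb R^{2d}$, in which $H=\tau$ and the transversal is $\{t=\tau=0\}$. There is also a compactly microlocalized FIO $F$ of order zero, associated with $\kappa$, such that microlocally in the chart
$$F^*F\equiv1,\qquad FF^*\equiv1,\qquad \hat HF\equiv F\,hD_t ,\qquad D_t=-i\partial_t. \tag{1}$$
The cited results give an elliptic $F$. Since $\hat H$ is self-adjoint, $F^*F$ commutes microlocally with $hD_t$, and replacing $F$ by $F(F^*F)^{-1/2}$ gives (1). The phase of $F$ is a primitive $\sigma$ of $\kappa^*(p\cdot dq)-\tau\,dt-\xi\cdot dx$.

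A *slice* is a set $\{t=\text{const},\ \tau=0\}$ in such a chart. A *disc* is a closed ball in a slice. After a translation of coordinates, a disc is $D_j=\{t=\tau=0,\ |w|\le r_j\}$. Its *core* is a smaller open ball $K_j=\{|w|<r_j'\}$. The same sets at $\tau=E$ are written $D_j(E)$ and $K_j(E)$.

**Lemma 1.** For every $\varepsilon>0$ there are finitely many disjoint discs with the following properties.

1. We have $\sum_j|D_j|<|\Gamma|+\nu+\varepsilon$. Some of the discs, called *main* discs, lie in $\Sigma$, and their cores have total volume greater than $|\Gamma|-\varepsilon$.
2. Every trajectory in $\Omega$ meets a core. Every point of $\Gamma$ flows into a core in a time $|t|<\varepsilon$.
3. Call a point of $\Sigma$ *regular* if both it and its first return to $\Sigma$ lie in main cores, and no disc is met in between. The other points of $\Sigma$ have volume less than $4\varepsilon$.

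The proof is in Section IV. Fix these discs, with their charts $\kappa_j$ and operators $F_j$. A small $\delta>0$, independent of $h$, will also be fixed there. Let $\mathcal D$ be the union of all $D_j(E)$ with $|E|\le5\delta$.

**Definition 2 (channels).** Let $b_j$ be a smooth function that equals $1$ on $[0,r_j'^2]$, is positive on $[0,r_j^2)$, and vanishes beyond $r_j^2$. On $L^2(\mathbb R^d)$ put
$$B_j=b_j(|x|^2-h^2\Delta_x),\qquad \mathcal L_j=\operatorname{Ran}B_j .$$
Set $\mathcal L=\bigoplus\mathcal L_j$, $N=\dim\mathcal L$, $B=\bigoplus B_j$, and
$$R=\frac{1-B^2}{1+B^2},\qquad S=\frac{2B}{1+B^2}.$$

The operator $B$ is strictly positive on $\mathcal L$. By the functional calculus, $B_j$, $S_j$ and $1-R_j$ are pseudodifferential operators microlocalized in $D_j$. Also $R_j\equiv0$ microlocally on $K_j$.

**Definition 3 (propagators).** Choose an even $g\in C_c^\infty((-4\delta,4\delta);[0,1])$ with $g=1$ on $[-3\delta,3\delta]$. Put
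$$\varphi(t)=\frac{h^{-1/2}}{2\pi}\int g(\tau)e^{it\tau/h}d\tau,\qquad k(z)=\frac1\pi\int_0^\infty\frac{(1-g(\tau)^2)\,z}{\tau^2-z^2}\,d\tau .$$
Define $A:\mathcal L\to\mathcal H$ and $Z(z):\mathcal L\to\mathcal L$ by
$$Ac=\sum_jF_j(\varphi\otimes B_jc_j),\qquad Z(z)=\tfrac12-ik(z)B^2 .$$
The four propagators are the entries of the inverse of
$$\mathcal P(z)=\begin{pmatrix}z-\hat H&-A\\ iA^*&Z(z)\end{pmatrix},\qquad \mathcal P(z)^{-1}=\begin{pmatrix}G_0(z)&Q(z)\\-P(z)&1-U(z)\end{pmatrix}. \tag{2}$$

In particular $G_0=(z-\hat H+iAZ^{-1}A^*)^{-1}$ is the resolvent of the system with an absorber on the discs.

**Theorem 1.** Let $\Gamma$ be any section and let $\varepsilon>0$. There are constants $\delta,h_0,C,t_*>0$ such that, for $h<h_0$, the operators $G_0,P,Q,U$ exist and are holomorphic in
$$\Lambda=\{\operatorname{Im}z>0\}\cup\{|\operatorname{Re}z|<\delta,\ |\operatorname{Im}z|<h/C\}.$$
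They have the following properties, where $E$ is any point of $(-\delta,\delta)$.

**(a) Dimension.** $\ |\Gamma|-\varepsilon\le(2\pi h)^dN\le|\Gamma|+\nu+\varepsilon$.

**(b) Decomposition.** For $z\in\Lambda$, $1-U(z)$ is invertible if and only if $z\notin\operatorname{spec}\hat H$, and then
$$G(z)=G_0(z)+Q(z)\,(1-U(z))^{-1}P(z). \tag{3}$$
For $\operatorname{Im}z>0$ we have $\|U(z)\|<1$, so $G=G_0+\sum_{n\ge0}QU^nP$ converges in norm.

**(c) Quantization.** $U(E)$ is unitary and $-iU^*U'>0$. The operator $Q(E)$ maps $\ker(1-U(E))$ bijectively onto $\ker(E-\hat H)$. On this kernel $\|Qc\|^2=\langle c,-iU^*U'c\rangle$. The order of each zero of $\det(1-U)$ is the multiplicity of the level.

**(d) Stability.** At $E$ we have
$$\|G_0\|+\|U'\|\le C/h,\qquad \|P\|+\|Q\|\le Ch^{-1/2}.$$
Let $s_1\le\dots\le s_N$ be the singular values of $1-U(E)$. Let $\lambda_1\le\lambda_2\le\cdots$ be the distances from $E$ to the levels, counted with multiplicity. Then
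$$C^{-1}\min(1,\lambda_n/h)\le s_n\le C\min(1,\lambda_n/h),\qquad 1\le n\le N. \tag{4}$$

**(e) Semiclassical form.** Up to $O(h^\infty)$, $U(E)+R$ is a finite sum of FIOs of order zero. Each is associated with a map $D_j(E)\to D_l(E)$ along trajectories of duration in $(0,t_*]$ that meet no core in between.

Suppose a trajectory runs from $w\in K_j(E)$ to $w'\in K_l(E)$ and meets no disc in between. Then near $w$, $U(E)$ is a single microlocally unitary FIO quantizing this Poincaré map. Where $(x',x)$ are coordinates on the graph of the map, its kernel is
$$(2\pi h)^{-d/2}\Big|\det\frac{\partial^2W}{\partial x'\partial x}\Big|^{1/2}e^{iW/h+i\vartheta}\,(1+ha_1+h^2a_2+\cdots). \tag{5}$$
Here $W=\int p\cdot dq+\sigma_j(w)-\sigma_l(w')$ is the action in the given charts, and $\vartheta$ is real and independent of $h$.

**(f) No crossing.** Let $v$ be a bounded, compactly microlocalized family with $\mathrm{WF}(v)\cap\mathcal D=\emptyset$. Every point of $\mathrm{WF}(G_0(E)v)$ outside $\mathrm{WF}(v)\cup\mathcal D$ is reached from $\mathrm{WF}(v)$ by a forward trajectory of energy $E$ that meets no core.

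Formula (3) has the interpretation proposed in [1]. The term $G_0$ describes propagation without a crossing, $P$ leads to the first crossing, $U$ to the next one, and $Q$ away from the last one. Formula (5) has the form of Bogomolny's kernel. By Lemma 1(3), at $E=0$ the second part of (e) applies to all of the section except a volume $4\varepsilon$.

**Corollary.** Truncate all symbols in (e) after $K$ terms and compress to $\mathcal L$, obtaining a matrix $U_K(E)$. Then $\hat H$ has at least $n$ levels within $O(h^{K+1})$ of $E$ if and only if $1-U_K(E)$ has at least $n$ singular values of size $O(h^K)$.

*Proof.* We have $\|U-U_K\|=O(h^K)$, so the singular values of $1-U$ and $1-U_K$ differ by $O(h^K)$. Apply (4). (The case $n>N$ cannot occur, by the last paragraph of Section IV.E.) ∎

The mean level spacing is of order $h^f$, so $K=f$ already gives an error smaller than the spacing.

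## III. ONE-DIMENSIONAL CASE

Consider $hD_t$ on the line. Since only functions of $B$ occur, the reader may take $B$ to be a number. We shall use the formulas with $B=B_j$ acting on $L^2(\mathbb R^d)$, and also with $B=0$. In this section $\langle\varphi,\cdot\rangle$ is the scalar product in $t$ alone.

For $|E|\le2\delta$ put
$$e(t)=h^{-1/2}e^{iEt/h},\qquad \ell v=\int\bar e\,v\,dt,\qquad \mathcal Rv(t)=-ie(t)\int_{-\infty}^t\bar e\,v\,dt' .$$
Then $\mathcal R$ is the retarded inverse of $E-hD_t$. The function $\varphi$ is concentrated at $t=0$ on the scale $h$. It satisfies $\ell\varphi=g(E)=1$ and $\|\varphi\|_{L^1}=O(h^{1/2})$. Hence $\mathcal R\varphi\equiv0$ for $t<0$ and $\mathcal R\varphi\equiv-ie$ for $t>0$, away from $t=0$.

The spectral measure of $hD_t$ in the state $\varphi$ is $g^2d\tau/2\pi$. For $\operatorname{Im}z>0$ we have $\int_0^\infty z(\tau^2-z^2)^{-1}d\tau=i\pi/2$. Therefore
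$$\langle\varphi,\mathcal R\varphi\rangle=k(E)-\tfrac i2,\qquad\text{and so}\qquad i\langle\varphi,\mathcal R\varphi\rangle B^2+Z(E)=\tfrac12(1+B^2). \tag{6}$$
This is the purpose of $k$: the right side does not depend on the energy.

Fix $s>0$ and $\chi\in C_c^\infty(-3s,3s)$ with $\chi=1$ on $[-2s,2s]$. Put $\beta=-\chi'\,1_{t>0}$.

**Lemma 2.** Let $v$ be supported in $|t|\le s$ and let $c_+\in\operatorname{Ran}B$. Define
$$c=(1+R)\big(c_+-iB\langle\varphi,\mathcal Rv\rangle\big),\qquad u=\chi\,\mathcal R(v+\varphi\otimes Bc),\qquad a=\ell v+Bc .$$
Then
$$(E-hD_t)u-\varphi\otimes Bc\equiv v-h\beta e\otimes a,\qquad iB\langle\varphi,u\rangle+Zc\equiv c_+, \tag{7}$$
$$h^{1/2}\|u\|+\|c\|+\|a\|\le C\big(h^{-1/2}\|v\|+\|c_+\|\big). \tag{8}$$
Suppose also that $v=v_-+v_+$, where $Bv_\pm$ is microlocalized in $\pm t>0$. Then
$$c_+-c\equiv-Rc_++S\,\ell v_-,\qquad a\equiv Sc_++R\,\ell v_-+\ell v_+ . \tag{9}$$

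*Proof.* We have $(E-hD_t)\chi=\chi(E-hD_t)+ih\chi'$. The function $\mathcal R(v+\varphi\otimes Bc)$ is negligible for $t\le-2s$ and is $\equiv-ie\otimes a$ for $t\ge2s$. This gives the first equation in (7). The second follows from (6) and $1+R=2(1+B^2)^{-1}$.

The bound (8) follows from
$$\sup_t\|\mathcal Rv(t)\|\le Ch^{-1}\|v\|,\qquad \|\ell v\|\le Ch^{-1/2}\|v\|,\qquad \|\varphi\|_{L^1}\le Ch^{1/2},\qquad \sup|\mathcal R\varphi|\le Ch^{-1/2}.$$
In the split case $B\langle\varphi,\mathcal Rv\rangle\equiv-iB\ell v_-$. The identities $(1+R)B=S$ and $BS=1-R$ then give (9). ∎

By (9), a disc acts as a beam splitter with $R^2+S^2=1$. It transmits an incoming wave with amplitude $R$, which vanishes on the core. More precisely, in the split case with $c_+=0$,
$$u\equiv\chi\Big[\mathcal Rv_++R\,\mathcal Rv_-+(1-R)\big(\mathcal Rv_--\mathcal R\varphi\otimes\ell v_-\big)\Big], \tag{10}$$
and the last term is microlocally negligible in $t>0$.

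As an illustration, close the line into a circle of length $L$, take a scalar $B>0$, and put $\zeta=e^{iEL/h}$. Summing over the passages gives
$$U\equiv-R+\frac{S^2\zeta}{1-R\zeta}=\frac{\zeta-R}{1-R\zeta}.$$
The right side equals $1$ exactly when $\zeta=1$, whatever the value of $R$. So partial absorption does not move the levels.

## IV. PROOF OF THE GENERAL CASE

### A. Choice of the discs

We prove Lemma 1. Put $\eta=\varepsilon/4$.

*Placing discs.* Suppose finitely many disjoint discs are given, and $Y$ is a compact subset of a slice. We claim that further discs can be added, keeping all of them disjoint, so that every point of $Y$ flows into a new core in a time less than $\eta$. Their total volume can be made arbitrarily close to $|Y|$.

A trajectory meets the given discs at a discrete set of times. So each point of $Y$ has a neighbourhood in the slice that misses those discs during some open interval of times in $(-\eta,\eta)$. By Vitali's theorem and compactness, $Y$ is covered by finitely many open balls whose closures lie in such neighbourhoods and whose total volume is close to $|Y|$. Move these balls along the flow by admissible times that are small and pairwise distinct. The resulting discs are disjoint. Slightly smaller concentric balls still cover $Y$, and these give the cores.

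*Trajectories that meet $\Gamma$.* By Vitali's theorem, choose disjoint main discs in $\Sigma$ whose cores have total volume greater than $|\Gamma|-\eta$. The rest of $\Gamma$ is compact and has volume less than $\eta$. Cut it into finitely many Borel pieces, each inside a flow box of duration less than $\varepsilon/2$. Project each piece along the flow to a slice. The projection preserves $\omega^d$, so by the area formula the images have total volume less than $\eta$. This includes the tangent points and the boundary of $\Gamma$.

*Trajectories that miss $\Gamma$.* By the placing procedure there is an auxiliary finite family of disjoint discs that meets every trajectory. Its return map is a volume-preserving Borel bijection. Restrict this map to the trajectories that miss $\Gamma$.

On the periodic part, select in a Borel way one point from each orbit. The selected set has volume $\nu$, since flowing it for one period sweeps out $\mathrm{Per}$ exactly once.

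On the aperiodic part we use the marker lemma [18, Lemma 6.7]. It states that an aperiodic Borel bijection has a decreasing sequence of Borel sets with empty intersection, each of which meets every orbit. The total volume is finite, so one of these sets has volume less than $\eta$.

*Conclusion.* We now have finitely many subsets of slices, of total volume less than $\nu+2\eta$. Together with the main cores they meet every trajectory, and they catch every point of $\Gamma$ within time $\varepsilon/2$. Enlarge them to open subsets of the slices, of total volume less than $\nu+3\eta$. Since $\Omega$ and $\Gamma$ are compact, suitable compact subsets of these open sets keep both covering properties. Starting from the main discs, apply the placing procedure to each compact subset in turn. The added discs have total volume less than $\nu+\varepsilon$. This proves statements 1 and 2.

For statement 3, note that the trajectories through $\Gamma\setminus\Sigma$ form a null set. Hence the first return map of $\Sigma$ is defined almost everywhere and preserves volume. The two conditions on main cores therefore fail on a volume less than $2\varepsilon$.

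The added discs meet every orbit in $\mathrm{Per}$, so their intersection with $\mathrm{Per}$ has volume at least $\nu$. Their remaining part has volume less than $\varepsilon$. The points of $\Sigma$ that hit an added disc before returning are mapped into this remaining part by their first hit, injectively and preserving volume. This proves statement 3. ∎

The space $\mathcal L_j$ is spanned by the Hermite functions with $h(2|n|+d)<r_j^2$. Hence $(2\pi h)^d\dim\mathcal L_j\to|D_j|$, and (a) follows.

### B. Inversion of $\mathcal P(E)$

*Boxes.* Choose finitely many charts $(\kappa_\alpha,F_\alpha)$, including those of the discs. In each take a box and an inner region,
$$\{|t|\le3s_\alpha,\ |\tau|\le5\delta,\ |w|\le\bar r_\alpha\}\quad\text{and}\quad\{|t|<s_\alpha,\ |\tau|<5\delta,\ |w|<\bar r_\alpha\}.$$
For a disc chart take $\bar r_j$ slightly larger than $r_j$. The discs are compact and disjoint. So we may choose the charts, and then $\delta$, so that:

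- (1) holds near each box;
- the box $\alpha$ misses $D_j(\tau)$ for all $j\ne\alpha$ and $|\tau|\le5\delta$;
- the inner regions cover $\{|H|\le4\delta\}$;
- for some $t_*$, every open trajectory segment of energy $|E|\le2\delta$ and duration $t_*$ meets a core.

The last condition follows from Lemma 1(2) by compactness. In charts without a disc we put $B_\alpha=0$, so that $R_\alpha=1$ and $S_\alpha=0$. From now on $|E|\le2\delta$.

Take pseudodifferential operators $\Pi_\alpha$, microlocalized in the inner regions, whose sum $\Pi$ is microlocally $1$ near $\{|H|\le4\delta\}$. By ellipticity there is a bounded pseudodifferential operator $L$ with $(E-\hat H)L\equiv1-\Pi$ and $\mathrm{WF}(L)\subset\mathrm{WF}(1-\Pi)$. In particular $A^*L\equiv0$.

*One step.* Given $(v,c_+)\in\mathcal H\oplus\mathcal L$, apply Lemma 2 in each chart to $v_\alpha=F_\alpha^*\Pi_\alpha v$ and $c_{+,\alpha}$. Cutting $v_\alpha$ off to $|t|\le s_\alpha$ changes it only by $O(h^\infty)$. We obtain $u_\alpha,c_\alpha,a_\alpha$.

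Each $u_\alpha$ is microlocalized in its box. In $w$ this holds because $\mathcal R$ acts only on $t$. In $\tau$ it follows from (7), because $E-hD_t$ is elliptic for $\tau\ne E$. Hence $A_j^*F_\alpha u_\alpha\equiv0$ for $j\ne\alpha$, where $A_j=A|_{\mathcal L_j}$. Define
$$\mathcal E(v,c_+)=\Big(Lv+\sum_\alpha F_\alpha u_\alpha,\ (c_j)_j\Big),\qquad a(v,c_+)=(a_\alpha)_\alpha,\qquad Ja=\sum_\alpha F_\alpha(h\beta_\alpha e\otimes a_\alpha).$$
By (1) and (7),
$$\mathcal P(E)\,\mathcal E(v,c_+)\equiv\big(v-Ja(v,c_+),\ c_+\big). \tag{11}$$
Note that $\|J\|=O(h^{1/2})$. All amplitudes $a_\alpha$ that occur are microlocalized in $|w|\le\bar r_\alpha$, and we consider only such amplitudes.

*The remainder.* The function $Ja$ is microlocalized at energy $E$ in the *exit regions*, which are the parts $2s_\alpha\le t\le3s_\alpha$ of the boxes. These are compact and disjoint from $\mathcal D$. So there is $\eta_0>0$ such that, in each disc chart, they miss $\{|t|\le2\eta_0,\ |w|\le r_j\}$. Take a smooth partition $1=\theta_-(t)+\theta_+(t)$ with $\theta_\pm=0$ for $\pm t\le-\eta_0$.

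The source $Ja$ then splits in every chart as required for (9). Put
$$(V^\pm a)_\gamma=\ell\,\theta_\pm F_\gamma^*\Pi_\gamma Ja,\qquad V=V^++RV^- .$$
Equation (9) gives
$$a(Ja,0)\equiv Va,\qquad\text{and the second component of }\mathcal E(Ja,0)\text{ is }\equiv-SV^-a. \tag{12}$$

**Lemma 3.** Each block $V^\pm_{\gamma\alpha}$ is a finite sum of FIOs of order zero on $L^2(\mathbb R^d)$, depending smoothly on $E$. They are associated with the change of the transversal coordinate $w$ from chart $\alpha$ to chart $\gamma$ at energy $E$. Moreover $V^n\equiv0$ for some $n$ independent of $h$.

*Proof.* The FIO $\theta_\pm F_\gamma^*\Pi_\gamma F_\alpha$ is associated with $\kappa_\gamma^{-1}\kappa_\alpha$, which preserves $\tau$. Locally it therefore has a phase of the form $(t'-t)\tau+\Phi(\tau,x',x,\upsilon)$, where $\upsilon$ are fibre variables. For fixed $\tau$, $\Phi$ generates the change of transversal coordinate.

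The block $V^\pm_{\gamma\alpha}$ is the integral of this kernel against $e^{-iEt'/h}\beta_\alpha(t)e^{iEt/h}$. The total phase is $(t'-t)(\tau-E)+\Phi$. In the variables $(t,\tau)$ it has the single critical point $\tau=E$, $t=t'+\partial_\tau\Phi$, with Hessian determinant $-1$. Stationary phase cancels one factor $(2\pi h)^{-1}$ and leaves the phase $\Phi(E,x',x,\upsilon)$. The remaining $t'$ integral runs over a compact set and does not oscillate. This proves the first claim.

Now follow the wavefront set through one factor $V$. A point in an exit region, which also lies in the inner region of a chart $\gamma$, is moved forward along its trajectory to the exit region of $\gamma$. This takes a time at least $s_\gamma$, and the segment stays in the box $\gamma$.

Suppose the segment meets a core. Then this core is $K_\gamma(E)$, and the segment starts at $t<-2\eta_0$. There $\theta_+=0$, and $R_\gamma\equiv0$ on the core. So such a segment contributes to neither $V^+$ nor $RV^-$.

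Thus the wavefront relation of $V^n$ consists of trajectory segments that meet no core and last at least $(n-1)\min s_\alpha$. For large $n$ this exceeds $t_*$, and the relation is empty for all $|E|\le2\delta$. ∎

*The inverse.* With $a=a(v,c_+)$, put
$$\widetilde{\mathcal E}(v,c_+)=\mathcal E\Big(v+J\sum_{i<n}V^ia,\ c_+\Big). \tag{13}$$
By (11) and (12) the remainders telescope:
$$\mathcal P\widetilde{\mathcal E}(v,c_+)\equiv(v-JV^na,\ c_+)\equiv(v,c_+).$$
So $\mathcal P(E)$ is surjective for small $h$. It is a finite-rank perturbation of $(E-\hat H)\oplus1$, hence Fredholm of index zero. It is therefore bijective, and $\mathcal P(E)^{-1}\equiv\widetilde{\mathcal E}$.

Give the data the norm $h^{-1/2}\|v\|+\|c_+\|$, and the solutions the norm $h^{1/2}\|u\|+\|c\|$. By (8) and $\|J\|=O(h^{1/2})$, the inverse is bounded uniformly in these norms. This gives the bounds on $G_0,P,Q$ in (d).

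In the same norms, $\mathcal P(z)-\mathcal P(E)=O(|z-E|/h)$. A Neumann series extends the inverse holomorphically to $|z-E|<h/C$, with the same bounds. Cauchy's estimate then gives $\|U'\|\le C/h$.

### C. The exact identities

The function $k$ has positive imaginary part in the upper half-plane. It is real on $(-3\delta,3\delta)$, and $k'>0$ there. For $z\notin\operatorname{spec}\hat H$ put
$$M(z)=k(z)B^2-A^*G(z)A .$$
Then $\operatorname{Im}M>0$ for $\operatorname{Im}z>0$, and $M$ is Hermitian for real $z$ in this interval.

The Schur complement of $z-\hat H$ in $\mathcal P$ is $\frac12-iM$, which is invertible in both cases. So $\mathcal P(z)$ is invertible in all of $\Lambda$. Block elimination gives $1-U=(\frac12-iM)^{-1}$ and
$$U=\frac{2M-i}{2M+i},\qquad Q=GA(1-U),\qquad P=i(1-U)A^*G,\qquad G_0=G-iGA(1-U)A^*G. \tag{14}$$
This proves (3). We also have
$$1-U^*U=8\,\big((2M+i)^{-1}\big)^*\,(\operatorname{Im}M)\,(2M+i)^{-1}.$$
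Hence $\|U\|<1$ for $\operatorname{Im}z>0$, and $U(E)$ is unitary off the spectrum. By continuity it is unitary on the spectrum as well.

Multiplying the two matrices in (2) in both orders gives identities valid at every point where $\mathcal P$ is invertible:
$$(z-\hat H)Q=A(1-U),\qquad iA^*Q+Z(1-U)=1, \tag{15}$$
$$G_0(z-\hat H)+iQA^*=1,\qquad P(z-\hat H)=i(1-U)A^* . \tag{16}$$
They show that $Q$ and $iA^*$ are mutually inverse maps between $\ker(1-U)$ and $\ker(z-\hat H)$. This completes (b).

Differentiating $1-U=(\frac12-iM)^{-1}$ gives $U'=-i(1-U)M'(1-U)$, where $M'=k'B^2+A^*G^2A$. For real $E$ we have $(1-U)^*=-U^*(1-U)$. Therefore
$$-iU^*U'=Q^*Q+k'(E)\,(1-U)^*B^2(1-U), \tag{17}$$
first off the spectrum and then everywhere by continuity. The right side is strictly positive, because $B>0$ and $Q$ is injective on $\ker(1-U)$. On that kernel, (17) is the normalization stated in (c).

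A real-analytic family of unitary matrices has analytic eigenvalues $e^{i\theta_n(E)}$ and analytic orthonormal eigenvectors $c_n$ [19, Ch. II]. By (17),
$$\theta_n'=\langle c_n,-iU^*U'c_n\rangle>0 .$$
So each branch that passes through $1$ contributes a simple zero to $\det(1-U)$. This completes (c).

### D. The semiclassical form

Put $v=0$ in (13). Then $a=Sc_+$, and (9) and (12) give
$$U(E)\equiv-R+S\,V^-(1+V+\dots+V^{n-1})\,S . \tag{18}$$
The formula remains valid if $U$ is extended by $-1$ to the orthogonal complement of $\mathcal L$ in $\bigoplus_jL^2(\mathbb R^d)$. This extension is unitary.

By Lemma 3, the second term of (18) is a finite sum of FIOs. Each follows a trajectory that starts on a disc $D_j(E)$ and passes through a chain of boxes without meeting a core. Because of the factor $SV^-$, it ends by reaching a disc $D_l(E)$ from $t<0$. Its duration is therefore positive and at most $t_*$.

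The phase of each term is the action $W$. Indeed, along a trajectory of energy $E$ in chart $\alpha$ we have $d(\sigma_\alpha+Et)=p\cdot dq$. By the stationary phase computation in Lemma 3, the critical value of the phase of $V^\pm_{\gamma\alpha}$ is
$$\sigma_\alpha(0,E,w)+\int p\cdot dq-\sigma_\gamma(0,E,w'),$$
with the integral taken between the two surfaces $t=0$. Under composition the intermediate $\sigma$'s cancel.

Now let a trajectory run from $w\in K_j(E)$ to $w'\in K_l(E)$ with no disc in between. Near $w$ we have $R\equiv0$. No term of (18) can end before $w'$, since there is no disc to end on. No term can continue past $w'$, since $w'$ lies in a core. All remaining terms have the same canonical map and the same phase, so they add up to one FIO.

Since $U^*U=1$, this FIO is microlocally unitary. For a kernel $(2\pi h)^{-d/2}e^{iW/h}(\rho_0+h\rho_1+\cdots)$, microlocal unitarity forces $|\rho_0|^2=|\det\partial_{x'}\partial_xW|$. This gives (5) and proves (e).

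For (f), use (13) with $c_+=0$. The operator $L$ does not enlarge wavefront sets. The source $v$ avoids $\mathcal D$, so it splits in every chart as in Lemma 2, and so does each source $JV^ia$. The operator $\mathcal R$ adds to a wavefront set only points downstream of it at $\tau=E$. Hence, by (10), each local solution is microlocalized on its source, on $\mathcal D$, and on forward segments from the source that meet no core. By (9), the next source lies on such segments too. Induction over the finitely many steps proves (f).

### E. Stability of the quantization condition

It remains to prove (4). We first bound from below the speed of the eigenphases near $0$.

Define $Xc=\sum_jF_j(\chi_j\mathcal R\varphi\otimes B_jc_j)$. The computation in Lemma 2, together with (6), gives
$$A\equiv(E-\hat H)X+JB,\qquad A^*X\equiv\big(k-\tfrac i2\big)B^2 .$$
By the first identity in (15),
$$A^*Qc\equiv X^*A(1-U)c+(JB)^*Qc .$$
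Inserting this into the second identity in (15) gives
$$\|c\|\le C\|(1-U)c\|+Ch^{1/2}\|Qc\| .$$
With (17), this shows that there are constants $c_0,c_1>0$ such that
$$\theta_n'\ge c_1/h\qquad\text{whenever}\qquad|1-e^{i\theta_n}|\le c_0. \tag{19}$$

*Lower bound in (4).* The singular values of $1-U$ are the numbers $|1-e^{i\theta_i}|$. If $s_n>c_0$ there is nothing to prove. Otherwise $n$ branches lie within an angle $\pi s_n/2$ of $0$ modulo $2\pi$. By (19), each of them reaches $0$ within an energy distance $\pi hs_n/2c_1$. This stays inside $(-2\delta,2\delta)$ for small $h$. By (c), these crossings give $n$ levels counted with multiplicity. Hence $\lambda_n\le Chs_n$.

*Upper bound in (4).* Since $s_n\le2$, we may assume $\lambda_n\|G_0\|\le\frac12$. Let $u$ lie in the span of the $n$ eigenfunctions whose levels are nearest to $E$, and put $c=iA^*u$. The first identity in (16) gives $\|u\|\le2\|Q\|\,\|c\|$. So these vectors $c$ form an $n$-dimensional space, and in particular $n\le N$. The second identity in (16) gives
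$$\|(1-U)c\|\le\|P\|\,\lambda_n\|u\|\le C(\lambda_n/h)\|c\| .$$
The min-max principle yields $s_n\le C\lambda_n/h$. This completes the proof of Theorem 1. ∎

## V. DISCUSSION AND CONCLUSIONS

**The dimension bound is sharp.** Take the oscillator $H=\frac12(|p|^2+|q|^2)-E_0$. Its level nearest to $0$ has multiplicity $(1+o(1))(E_0/h)^d/d!$. The section $\Omega\cap\{q_f=0,\ p_f\ge0\}$ has volume $(2\pi E_0)^d/d!$ and has $\nu=0$. If we replace it by a smooth compact subdomain, or by the empty set, the sum $|\Gamma|+\nu$ does not change.

Any matrix whose fixed space reproduces the eigenspace must therefore have dimension at least $(1-o(1))(|\Gamma|+\nu)/(2\pi h)^d$. So neither term of the upper bound in (a) can be reduced in general.

At the other extreme, suppose the periodic orbits have measure zero and take $\Gamma=\emptyset$. Then the theorem gives an exact unitary map of dimension at most $\varepsilon(2\pi h)^{-d}$, at the cost of a longer time $t_*$. This agrees with the known role of periodic orbits in the clustering of levels [20].

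**Comparison with [1].** The decomposition (3) has the same structure as Prosen's. Its map is a finite unitary matrix, and no energy in the window is excluded. The crossing series converges for $\operatorname{Im}z>0$. The classical limit is proved with error bounds, and these bounds carry over to individual levels. The Hamiltonian need not be quadratic in any momentum, and the section need not be configurational.

For a section $\{y=0\}$ that divides configuration space, regular upward crossings return as downward crossings and conversely. On the regular part, $U$ is then off-diagonal with respect to the direction of crossing. Its two blocks play the roles of $\hat T_\uparrow$ and $\hat T_\downarrow$.

**Limitations.** The separation into the two sides holds here only microlocally, whereas in [1] it is exact. The theorem needs a smooth Hamiltonian and small $h$, so billiards and discontinuous potentials are not covered. The constants depend on $\varepsilon$ and are not given explicitly. A longer compact interval of regular energies has to be covered by finitely many windows.

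The restriction to small $h$ is not needed for the algebra of Section IV.C. Suppose that $\mathcal P(E)(u,c)=0$ with $E$ real. The first row shows that $\langle u,Ac\rangle$ is real. Pairing the second row with $c$ and taking the real part then gives $c=0$. So $u$ is an eigenfunction with $A^*u=0$. Hence the decomposition (3) and statement (c) hold for any value of $h$, provided the spectrum in the window is discrete and $A^*$ annihilates no eigenfunction with a level there.

The main open problem is the extension to hard walls, where the normal form (1) must be replaced by an analysis of glancing rays.

## REFERENCES

[1] T. Prosen, *Quantum surface of section method: decomposition of the resolvent* $(E-\hat H)^{-1}$, arXiv:chao-dyn/9502008.

[2] T. Prosen, *General quantum surface of section method*, arXiv:chao-dyn/9502009.

[3] T. Prosen, *Quantum surface of section method: eigenstates and unitary quantum Poincaré evolution*, arXiv:chao-dyn/9503008.

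[4] E. B. Bogomolny, Nonlinearity **5** (1992) 805.

[5] E. Doron and U. Smilansky, Nonlinearity **5** (1992) 1055.

[6] C. Rouvinez and U. Smilansky, J. Phys. A **28** (1995) 77.

[7] J. Sjöstrand and M. Zworski, *Quantum monodromy and semi-classical trace formulae*, arXiv:math/0108052.

[8] S. Nonnenmacher, J. Sjöstrand and M. Zworski, *From open quantum systems to open quantum maps*, Commun. Math. Phys. **304** (2011) 1.

[9] S. Nonnenmacher, *Spectral problems in open quantum chaos*, arXiv:1105.2457.

[10] T. J. Christiansen and A. Uribe, *The semiclassical structure of the scattering matrix for a manifold with infinite cylindrical end*, arXiv:2112.12007.

[11] A. Kurnosov, S. Gnutzmann and U. Smilansky, arXiv:2608.22571, and the earlier work of Gnutzmann and Smilansky cited there.

[12] A. Hassell and V. Ivrii, *Spectral asymptotics for the semiclassical Dirichlet to Neumann operator*, arXiv:1505.04894.

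[13] A. H. Barnett and A. Hassell, arXiv:1112.5665 and arXiv:1107.2172.

[14] J. Bourgain, F. A. Grünbaum, L. Velázquez and J. Wilkening, *Quantum recurrence of a subspace and operator-valued Schur functions*, arXiv:1302.7286.

[15] Y. V. Fyodorov and D. V. Savin, *Random matrix theory for chaotic wave scattering and transport*, arXiv:2606.10957.

[16] R. Bowen and P. Walters, J. Differential Equations **12** (1972) 180.

[17] M. Zworski, *Semiclassical Analysis*, AMS, 2012.

[18] A. S. Kechris and B. D. Miller, *Topics in Orbit Equivalence*, Springer, 2004.

[19] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1976.

[20] Yu. Safarov and D. Vassiliev, *The Asymptotic Distribution of Eigenvalues of Partial Differential Operators*, AMS, 1997.
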